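\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sn}{\mathbb S_n}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\T}{\mathcal T}
\newcommand{\mh}{\mathfrak h}
\newcommand{\mm}{\mathfrak m}
\newcommand{\mt}{\mathfrak t}
\newcommand{\sln}{\mathfrak{sl}_n}
\newcommand{\p}{\partial}
\newcommand{\ot}{\otimes}
\newcommand{\ext}[1]{{\textstyle\bigwedge^{#1}}\C^n}
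\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[Simple $\Sn$-modules of bounded type]{Classification of simple modules of bounded type over the Lie algebras of divergence zero vector fields on a torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Sn$, $n\ge2$, be the Lie algebra of divergence zero vector fields on the $n$-dimensional torus. Dubsky, Guo, Yao and Zhao found simple $\Sn$-modules inside the tensor products $P\ot V$, where $P$ is a simple module over the Weyl algebra and $V$ is a simple $\sln$-module. We prove a converse. Up to a one-dimensional twist, their modules with $\dim V<\infty$ are exactly the infinite-dimensional simple $\Sn$-modules whose annihilator contains the annihilator of a weight module with bounded multiplicities. This classifies the simple cuspidal $\Sn$-modules, and the simple $\Sn$-modules that are finitely generated, or torsion-free of finite rank, over the Cartan subalgebra. No action of the Laurent polynomials is assumed. The isomorphism criterion is also extended to the minuscule and twisted modules.
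\end{abstract}

\vskip 10pt\noindent{\em Keywords:} divergence zero vector field, cuspidal module, tensor module, Weyl algebra, differentiator.
\vskip 5pt\noindent{\em 2020 Math. Subj. Class.:} 17B10, 17B65, 17B66

\section{Introduction}

The ground field is $\C$, and $n\ge 2$ is an integer. The enveloping algebra of a Lie algebra $\mathfrak g$ is written $U(\mathfrak g)$, and $\Ann M$ is the annihilator in $U(\mathfrak g)$ of a $\mathfrak g$-module $M$. A weight module is \emph{bounded}, or \emph{cuspidal}, if the dimensions of its weight spaces have a common finite bound.

Bounded modules are the central case in the classification of simple weight modules with finite multiplicities over Lie algebras of vector fields. The Virasoro algebra was treated by Mathieu \cite{Ma}, the Lie algebra $W_n$ of vector fields on a torus by Billig and Futorny \cite{BF}, and vector fields on $\C^n$ by Xue and L\"u \cite{XL} and by Grantcharov and Serganova \cite{GS}. Guo, Liu, L\"u and Zhao \cite{GLLZ} described the simple $W_n$-modules that are finitely generated over the Cartan subalgebra. For $W_n$, the simple modules that are bounded or finitely generated over the Cartan subalgebra all come from tensor modules $\F(P,V)$, whose simplicity is studied in \cite{LLZ}.

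For the subalgebra $\Sn\subset W_n$ of divergence zero vector fields, many simple modules are known. Weight tensor modules were studied in \cite{T,LGW}. Dubsky, Guo, Yao and Zhao \cite{DGYZ} decided when $\F(P,V)$ is simple over $\Sn$, for arbitrary simple $P$ and $V$. They also found simple submodules in the minuscule case, and gave an isomorphism criterion in the nonminuscule case. Hu and L\"u \cite{HL} obtained analogous results on $\C^n$.

Whether these modules exhaust the simple bounded $\Sn$-modules has, to our knowledge, remained open for every $n\ge2$. For $n=2$, where $\Sn$ is the centerless Virasoro-like algebra with its degree derivations, Lin and Su \cite{LS} determined the unbounded simple modules with finite multiplicities. The bounded ones were classified under the assumption that the Laurent polynomials $A_n$ act compatibly, by Jiang and Lin \cite{JL} for $n=2$ and by Billig and Talboom \cite{BT} in general. Mukherjee \cite{Mu} recently treated modules over $\Sn\ltimes A_n$ on which the nonconstant monomials act nontrivially, and noted that the problem for $\Sn$ itself is unsolved. The method of \cite{BF} starts from Mathieu's theorem applied to Virasoro subalgebras, and these are not available in $\Sn$.

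In this paper we show that the modules of \cite{DGYZ} give the complete answer, for a class that also contains nonweight modules. Section 2 recalls the construction and introduces modules of \emph{bounded type}. These include the bounded modules and the simple modules that are finitely generated over the Cartan subalgebra. In Section 3 we prove that certain quadratic elements of $U(\Sn)$ annihilate every bounded module (Theorem \ref{diff}). In Section 4 we embed every infinite-dimensional simple module of bounded type into a twisted tensor module (Theorem \ref{embed}). Section 5 contains the isomorphism criterion (Proposition \ref{iso}) and our main result, the classification (Theorem \ref{main}). Weight modules with finite but unbounded multiplicities are not considered.

The quadratic elements are analogues of the differentiators of \cite{BF}, and the module $\widetilde M$ in Section 4 is a dual version of the $A$-cover introduced there. The main new ingredient is the proof of Theorem \ref{diff}. It uses two commuting elements of $\Sn$ in place of a Virasoro subalgebra, and needs no earlier classification.

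\section{Tensor modules and $\Sn$-modules of bounded type}

\subsection{The Lie algebra $\Sn$}
Vectors in $\C^n$ are columns, $e_1,\dots,e_n$ is the standard basis, $(u|v)=u^Tv$, and $E_{ij}=e_ie_j^T$. Let $A_n=\C[x_1^{\pm1},\dots,x_n^{\pm1}]$ and $\p_i=x_i\frac{\p}{\p x_i}$. The Weyl algebra $\K_n$ is generated by $A_n$ and the $\p_i$. It is simple, so each nonzero $\K_n$-module is faithful.

For $u\in\C^n$ and $r\in\Z^n$ put $\p_u=\sum_iu_i\p_i$ and $D(u,r)=x^r\p_u$. These vector fields span $W_n$, and
\begin{equation}\label{br}
[D(u,r),D(v,s)]=D(w,r+s),\qquad w=(u|s)v-(v|r)u .
\end{equation}
The subalgebra $\Sn$ is spanned by the $D(u,r)$ with $(u|r)=0$. We have $\Sn=\mh\oplus\Sn'$, where $\mh=\{\p_u\mid u\in\C^n\}$ is the Cartan subalgebra and $\Sn'=[\Sn,\Sn]$ is spanned by the $D(u,r)\in\Sn$ with $r\ne0$. We identify $\mh^*$ with $\C^n$.

For $\beta\in\C^n$, let $\C_\beta$ be the one-dimensional module on which $\Sn'$ acts by zero and $\p_u$ by $(u|\beta)$. The \emph{twist} of a module $M$ is $M^\beta=M\ot\C_\beta$. If a simple module $M$ is not one of the $\C_\beta$, then $\Sn'M=M$, and no nonzero vector of $M$ is killed by $\Sn'$.

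Let $\A=A_n\#U(\Sn)$ be the smash product. An $\A$-module is a module over both $A_n$ and $\Sn$ in which $Y(fy)=Y(f)y+f(Yy)$ for $Y\in\Sn$ and $f\in A_n$.

\subsection{Tensor modules}
For a $\K_n$-module $P$ and an $\sln$-module $V$, the space $\F(P,V)=P\ot V$ is an $\A$-module, with $A_n$ acting on $P$ and
\begin{equation}\label{act}
D(u,r)(p\ot y)=x^r\p_up\ot y+x^rp\ot(ru^T)y .
\end{equation}
A simple $\sln$-module is \emph{minuscule} if it is isomorphic to $\ext{k}$ for some $0\le k\le n-1$. There are $\Sn$-homomorphisms
$$d_k:\F(P,\ext{k})\to\F(P,\ext{k+1}),\qquad p\ot y\mapsto\sum_i\p_ip\ot e_i\wedge y .$$
Let $\LL(P,k)$ be the image of $d_{k-1}$, and set
$$\M(P,1)=\mh P\subseteq\F(P,\C),\qquad \M(P,k)=\LL(P,k)\quad(2\le k\le n-1).$$
We use the following results, namely Theorem 3.3, Proposition 3.4, Lemma 4.6 and Theorem 4.16 in the arXiv version of \cite{DGYZ}.

\begin{theorem}[\cite{DGYZ}]\label{known}
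Let $P,P'$ be simple $\K_n$-modules and $V,V'$ simple $\sln$-modules.
\begin{itemize}
\item[(a)] If $V$ is not minuscule, then $\F(P,V)$ is a simple $\Sn$-module. It is isomorphic to $\F(P',V')$ only if $P\cong P'$ and $V\cong V'$.
\item[(b)] The $\Sn$-module $\M(P,k)$ is simple for $1\le k\le n-1$.
\item[(c)] $\Sn\ker d_k\subseteq\LL(P,k)$ for $1\le k\le n-1$.
\end{itemize}
\end{theorem}

The modules $\M(P,k)$ are infinite-dimensional. Indeed, $\p_nP$ is infinite-dimensional because $P$ is faithful. It is contained in $\M(P,1)$, and for $k\ge2$ the vector $\p_np$ is a coordinate of $d_{k-1}(p\ot e_1\wedge\dots\wedge e_{k-1})$.

\begin{lemma}\label{socle}
Let $P$ be a simple $\K_n$-module and $0\le k\le n-1$. Every simple submodule $M$ of $\F(P,\ext{k})$ with $\Sn'M\neq0$ is isomorphic to some $\M(P,j)$.
\end{lemma}

\begin{proof}
We have $M=\Sn'M$. Also $\Sn'P\subseteq\mh P$, since $x^r\p_u=\p_ux^r$ when $(u|r)=0$. This settles the case $k=0$.

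Let $k\ge1$. Either $d_k$ is injective on $M$, or $M\subseteq\Sn\ker d_k\subseteq\LL(P,k)$. So we may assume that $M\subseteq\LL(P,j)$ with $1\le j\le n$. If $2\le j\le n-1$, we are done. If $j=n$, note that $\LL(P,n)\cong\mh P$. If $j=1$, then $M\subseteq\Sn'd_0(P)\subseteq d_0(\mh P)$, which is a quotient of the simple module $\mh P$.
\end{proof}

\subsection{Modules of bounded type}

\begin{definition}
An $\Sn$-module $M$ is of \emph{bounded type} if $\Ann M'\subseteq\Ann M$ for some bounded weight module $M'$, not necessarily simple.
\end{definition}

Part (b) below uses the weighting functor of \cite{Ni}, as was done for $W_n$ in \cite{GLLZ}.

\begin{lemma}\label{examples}
The following $\Sn$-modules are of bounded type:
\begin{itemize}
\item[(a)] submodules of $\F(P,V)^\beta$, for any $P$ and any finite-dimensional $V$;
\item[(b)] simple modules that are finitely generated, or torsion-free of finite rank, over $U(\mh)$.
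\end{itemize}
\end{lemma}

\begin{proof}
(a) The action factors through a homomorphism $U(\Sn)\to\K_n\ot\End V$ that does not depend on $P$. Its kernel is the annihilator of the bounded module $\F(A_n,V)^\beta$.

(b) Let $M$ be such a module, and let $\mm_\lambda$ be the maximal ideal of $U(\mh)$ at $\lambda\in\C^n$. Since $D(u,r)\mm_\lambda=\mm_{\lambda+r}D(u,r)$, the space
$$M'=\bigoplus_{r\in\Z^n}M/\mm_{\lambda+r}M$$
is a weight module, and $M_0=\bigcap_r\mm_{\lambda+r}M$ is a submodule of $M$.

We claim that $M'$ is nonzero and bounded for a suitable $\lambda$. If $M$ is finitely generated, take any $\lambda$ with $\mm_\lambda M\ne M$. If $M$ is torsion-free of rank $\ell$, take a free $U(\mh)$-submodule $F$ of rank $\ell$. As $M$ has countable dimension, $M/F$ is spanned by vectors killed by nonzero polynomials $f_1,f_2,\ldots\in U(\mh)$. Choose $\lambda$ with $f_i(\lambda+r)\ne0$ for all $i$ and $r$. Then $M$ and $F$ have the same localization at each $\mm_{\lambda+r}$, so all weight spaces of $M'$ have dimension $\ell$.

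Since $M'\neq0$ and $M$ is simple, $M_0=0$. The ideal $\Ann M'$ is $\Z^n$-graded, and each of its homogeneous elements maps $M$ into $M_0$. Hence $\Ann M'\subseteq\Ann M$.
\end{proof}

\section{Annihilators of bounded $\Sn$-modules}

Let $\Lambda$ be the space of skew-symmetric $n\times n$ matrices, with the $\sln$-action $X\cdot\xi=-X^T\xi-\xi X$. For $\xi\in\Lambda$ put
$$L(\xi,r)=D(\xi r,r).$$
These elements span $\Sn'$. For $(u|r)=0$, formula \eqref{br} gives
\begin{equation}\label{zeta}
[D(u,r),L(\eta,s)]=L(\zeta,r+s),\qquad\zeta=(u|s)\eta+(ru^T)\cdot\eta,
\end{equation}
because $\zeta(r+s)=(u|s)\eta s-(\eta s|r)u$. So, with $\E=\F(A_n,\Lambda)$, the map
$$\pi:\E\to\Sn',\qquad x^r\ot\xi\mapsto L(\xi,r),$$
is a surjective $\Sn$-homomorphism. The map $\Pi:\E\ot\E\to U(\Sn)$, $\Pi(\gamma_1\ot\gamma_2)=\pi(\gamma_1)\pi(\gamma_2)$, is then a homomorphism for the adjoint action on $U(\Sn)$.

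In the next two lemmas, $M$ is a weight module with multiplicities at most $\ell\geq1$, and $h\in\Z^n$ is primitive. We set
$$m=6(2\ell)^4+3 .$$
The algebra $A_n\ot A_n$ acts on $\E\ot\E$. Put $t_1=x^h\ot1$, $t_2=1\ot x^h$, $z=t_1t_2^{-1}$, and
$$\E[r]=\bigoplus_{k\in\Z}x^{r+kh}\ot\Lambda,\qquad\B[r,s]=\E[r]\ot\E[s],\qquad M[\lambda]=\bigoplus_{k\in\Z}M_{\lambda+kh}.$$
Call a triple $(r,s,\lambda)\in\Z^n\times\Z^n\times\C^n$ \emph{regular} if $r,s\notin\Z h$. We attach to it the ideal
$$I(r,s,\lambda)=\{f\in\C[z^{\pm1}]\mid\Pi(f\B[r,s])M[\lambda]=0\}.$$

\begin{lemma}\label{degree}
For each regular triple, $I(r,s,\lambda)$ contains a nonzero polynomial in $z$ of degree at most $m$.
\end{lemma}

\begin{proof}
Choose $u\in\C^n$ with $(u|h)=0$ such that $c_1=(u|r)$ and $c_2=(u|s)$ are nonzero. The elements $H_\pm=D(u,\pm h)$ of $\Sn$ commute. Put $X=H_+H_-$.

\smallskip
\noindent{\bf Claim 1.} For each $\mu\in\C^n$ there is a monic polynomial $p_\mu$ of degree at most $2\ell$ with $p_\mu(X)M[\mu]=0$.
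\smallskip

Let $\chi$ be the characteristic polynomial of $X$ on $M_\mu$. For $k\ge0$, the operator $X^k\chi(X)=H_\pm^k\chi(X)H_\mp^k$ kills $M_{\mu\pm kh}$. This space has dimension at most $\ell$, so $X^\ell\chi(X)$ also kills it. Claim 1 follows.

\smallskip
Let $Q=\E[r]\ot\E[s]\ot M[\lambda]$, and let $H^{(i)}_\pm$ be the action of $H_\pm$ on the $i$-th factor. Let $\nu$ be the action of $hu^T$ on $\Lambda$. Then $\nu^2=0$, since $u^Th=0$ and $h^T\xi h=0$ for $\xi\in\Lambda$. By \eqref{act},
$$H_\pm^{(i)}=t_i^{\pm1}(c_i\pm\nu_i),\qquad i=1,2,$$
where $\nu_i$ denotes $\nu$ acting in the $i$-th factor. The operators $t_1^{\pm1}$, $t_2^{\pm1}$, $\nu_1$, $\nu_2$, $H^{(3)}_\pm$ generate a commutative algebra $C\subseteq\End Q$. Define $\sigma,\sigma':Q\to M$ by
$$\sigma(\gamma_1\ot\gamma_2\ot y)=\pi(\gamma_1)\pi(\gamma_2)y,\qquad\sigma'(\gamma_1\ot\gamma_2\ot y)=\pi(\gamma_2)\pi(\gamma_1)y .$$

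\noindent{\bf Claim 2.} $\sigma\circ(z-1)^3=\sigma'\circ(z-1)^3$.
\smallskip

Let $a_k=a+kh$ and $b_k=b-kh$ with $a,b\in\Z^n$. By \eqref{br} and skew-symmetry,
$$[L(\xi,a_k),L(\eta,b_k)]=D\big((\xi a_k|a+b)\eta b_k-(\eta b_k|a+b)\xi a_k,\ a+b\big).$$
This is a polynomial of degree at most $2$ in $k$, so its third difference vanishes. Claim 2 follows.

\smallskip
Consider the ideal $J=\{f\in C\mid\sigma((z-1)^3fQ)=0\}$ of $C$. For $S\subseteq\{1,2,3\}$ put
$$X_S=\Big(\sum_{i\in S}H_+^{(i)}\Big)\Big(\sum_{i\in S}H_-^{(i)}\Big)\in C .$$
The map $\E\ot M\to M$, $\gamma\ot y\mapsto\pi(\gamma)y$, is an $\Sn$-homomorphism. By Claim 1, the operators $p_\lambda(X_3)$, $p_{\lambda+s}(X_{23})$ and $p_{\lambda+r+s}(X_{123})$ therefore map $Q$ into $\ker\sigma$, and $p_{\lambda+r}(X_{13})$ maps $Q$ into $\ker\sigma'$. By Claim 2, all four lie in $J$.

Thus the images of $X_3,X_{13},X_{23},X_{123}$ generate a subalgebra of $C/J$ of dimension at most $(2\ell)^4$. This subalgebra contains the image of
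$$Z=X_{123}-X_{13}-X_{23}+X_3=H_+^{(1)}H_-^{(2)}+H_+^{(2)}H_-^{(1)} .$$
So $p(Z)\in J$ for a monic polynomial $p$ of degree at most $(2\ell)^4$. Modulo the ideal $(\nu_1,\nu_2)$, whose cube is zero, $Z$ equals $c_1c_2(z+z^{-1})$. Hence $p(c_1c_2(z+z^{-1}))^3\in J$, that is,
$$(z-1)^3\,p\big(c_1c_2(z+z^{-1})\big)^3\in I(r,s,\lambda).$$
This Laurent polynomial is nonzero because $c_1c_2\ne0$. Multiplying it by a power of $z$ gives the result.
\end{proof}

The bound $m$ does not depend on the triple. We use this to locate the roots.

\begin{lemma}\label{roots}
For each regular triple, $(z-1)^m\in I(r,s,\lambda)$.
\end{lemma}

\begin{proof}
Let $q(r,s,\lambda)\in\C[z]$ be the monic generator of $I(r,s,\lambda)$ with nonzero constant term. Its degree is at most $m$. Suppose that some $z_0\ne1$ is a root of one of these polynomials. Choose a regular triple $(r_0,s,\lambda)$ for which the multiplicity $\kappa\ge1$ of $z_0$ is as large as possible.

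Since $\Z^n/\Z h$ is infinite, there is $j\in\Z^n$ such that none of $j$, $r=r_0-j$ and $s+j$ lies in $\Z h$. Let $f$ be the least common multiple of
$$q(r,s,\lambda),\quad q(r,s,\lambda+j),\quad q(r+j,s,\lambda),\quad q(r,s+j,\lambda).$$
All four triples are regular, and the third is $(r_0,s,\lambda)$. So $z_0$ has multiplicity exactly $\kappa$ in $f$.

For $l=0,1$ choose $v_l\in\C^n$ with $(v_l|j+lh)=0$ and $(v_l|h)=1$, and let $Y_l=D(v_l,j+lh)\in\Sn$. Put $g_1=x^j\ot1$ and $g_2=1\ot x^j$. For $\theta\in\B[r,s]$ the Leibniz rule gives
$$Y_l(f\theta)=fY_l\theta+zf'(z)(g_1t_1^l-g_2t_2^l)\theta .$$
The element $\Pi(f\theta)$ kills $M[\lambda]$ and $M[\lambda+j]$. Hence $\Pi(Y_l(f\theta))=[Y_l,\Pi(f\theta)]$ kills $M[\lambda]$. So does $\Pi(fY_l\theta)$, because $Y_l\theta\in\B[r+j,s]+\B[r,s+j]$. Therefore
$$\Pi\big(zf'(z)(g_1t_1^l-g_2t_2^l)\theta\big)M[\lambda]=0,\qquad l=0,1.$$
From the case $l=1$ subtract the case $l=0$ with $t_2\theta$ in place of $\theta$. We get
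$$\Pi\big(z(z-1)f'(z)\,g_1t_2\theta\big)M[\lambda]=0 .$$
As $g_1t_2\B[r,s]=\B[r_0,s]$, this says that $z(z-1)f'(z)\in I(r_0,s,\lambda)$. But $z_0$ has multiplicity $\kappa-1$ in this polynomial, a contradiction. So each $q(r,s,\lambda)$ is a power of $z-1$.
\end{proof}

Since $\lambda$ is arbitrary, we have proved the main result of this section.

\begin{theorem}\label{diff}
Let $M$ be a weight $\Sn$-module with multiplicities at most $\ell$, and let $m=6(2\ell)^4+3$. For all primitive $h\in\Z^n$, all $r,s\in\Z^n\setminus\Z h$ and all $\xi,\eta\in\Lambda$,
\begin{equation}\label{omega}
\sum_{k=0}^m(-1)^k\binom mkL(\xi,r+kh)L(\eta,s-kh)\in\Ann M .
\end{equation}
\end{theorem}

To apply this we fix an $\A$-module $\G=A_n\ot E$ and a surjective $\Sn$-homomorphism $\rho:\G\to\Sn'$.
\begin{itemize}
\item If $n\ge3$, take $\G=\E$, $E=\Lambda$ and $\rho=\pi$.
\item If $n=2$, then $\Lambda=\C\xi_0$ is a trivial module and $\E\cong A_2$. Take $\G=W_2$ with the adjoint action and $E=\mh$. Let $\rho$ be the divergence followed by $\pi$, so that $\rho(x^r\p_v)=(v|r)L(\xi_0,r)$.
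\end{itemize}
We call a vector-valued function on a subset of $\Z^n$ \emph{$m$-polynomial} if it is the restriction of a polynomial of degree at most $m$ in each variable.

\begin{corollary}\label{poly}
Let $M$ be of bounded type. There is $m\geq 1$ such that, for all $a\in\Z^n$, $e\in E$ and $\eta\in\Lambda$, the function
$$s\mapsto\rho(x^{a-s}e)L(\eta,s)\in\End M$$
is $m$-polynomial on $\Z^n\setminus\{0\}$.
\end{corollary}

\begin{proof}
By the definition of bounded type, \eqref{omega} holds for $M$ with some $m$. Put $F(s)=L(\xi,a-s)L(\eta,s)\in\End M$. Then $F$ is a polynomial of degree less than $m$ on each line $s+\Z h$, with $h$ primitive, that misses $0$ and $a$.

Let $G=\{s\in\Z^n\mid s_i\notin\{0,a_i\}\text{ for all }i\}$. As $n\ge2$, a line in a coordinate direction through a point of $G$ misses $0$ and $a$. By Lagrange interpolation in one variable at a time, $F$ agrees on $G$ with a polynomial $\Phi$ of degree less than $m$ in each variable.

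Let $s\ne0,a$. Choose a primitive $h$ that has no zero coordinate and is proportional to neither $s$ nor $a-s$. The line $s+\Z h$ misses $0$ and $a$, and all but finitely many of its points lie in $G$. Hence $F(s)=\Phi(s)$.

If $n=2$, it follows that $(v|a-s)F(s)=(v|a-s)\Phi(s)$ for all $s\ne0$, as required. If $n\ge3$, it remains to show that $F(a)=\Phi(a)$. By linearity we may take $\xi=E_{ij}-E_{ji}$. For $l\ne i,j$ we have $\xi e_l=0$, so $F$ vanishes on $a+\Z e_l$. Then $\Phi$ vanishes at infinitely many points of this line, and hence at $a$.
\end{proof}

\section{Embeddings into tensor modules}

For $(u|r)=0$ put $T(u,r)=x^{-r}D(u,r)-\p_u\in\A$, and let $\T$ be the subalgebra generated by these elements. They commute with $A_n$ and $\mh$, and $\A$ is generated by $A_n$, $\mh$ and $\T$. With $w$ as in \eqref{br},
\begin{equation}\label{TT}
[T(u,r),T(v,s)]=T(w,r+s)-(u|s)T(v,s)+(v|r)T(u,r).
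\end{equation}
This decomposition of $\A$ is standard; compare \cite{BT,XL}.

For an $\Sn$-module $M$, the space $\Hom(\G,M)$ is an $\A$-module under
$$(f\phi)(\gamma)=\phi(f\gamma),\qquad(Y\phi)(\gamma)=Y\phi(\gamma)-\phi(Y\gamma),\qquad f\in A_n,\ Y\in\Sn .$$
The map $\iota:M\to\Hom(\G,M)$, $\iota(y)(\gamma)=\rho(\gamma)y$, is an $\Sn$-homomorphism. Its kernel consists of the vectors killed by $\Sn'$. We define the $\A$-submodule
$$\widetilde M=A_n\,\iota(\Sn'M).$$

\begin{lemma}\label{hull}
Let $M$ be of bounded type, let $m$ be as in Corollary \ref{poly}, and put $B=\{0,1,\dots,m+1\}^n$.
\begin{itemize}
\item[(a)] $\widetilde M\subseteq\sum_{b\in B}x^{-b}\iota(M)$.
\item[(b)] For $\eta\in\Lambda$, the function $s\mapsto T(\eta s,s)\in\End\widetilde M$ is $m$-polynomial on $\Z^n\setminus\{0\}$.
\item[(c)] The image of $\T$ in $\End\widetilde M$ satisfies a polynomial identity.
\end{itemize}
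\end{lemma}

\begin{proof}
Fix $y\in M$ and $\eta\in\Lambda$, and put $\phi_s=x^{-s}\iota(L(\eta,s)y)$. Then $\phi_s(x^ae)=\rho(x^{a-s}e)L(\eta,s)y$. By Corollary \ref{poly}, the function $s\mapsto\phi_s$ is $m$-polynomial on $\Z^n\setminus\{0\}$.

(a) Let $c\in\Z^n$. The box $c+B$ contains a product of $n$ sets of size $m+1$ that misses $0$. By interpolation, each $\phi_s$ with $s\ne0$ is a linear combination of the $\phi_{c+b}$, $b\in B$. Hence $x^c\phi_s\in\sum_{b\in B}x^{-b}\iota(M)$. As $c,s,\eta,y$ vary, these elements span $\widetilde M$.

(b) We have $T(\eta s,s)\iota(y)=\phi_s-\p_{\eta s}\iota(y)$, and $T(\eta s,s)$ commutes with $A_n$.

(c) Let $M'$ be a bounded module with $\Ann M'\subseteq\Ann M$. By (a) applied to $M'$, the module $\widetilde{M'}$ is a bounded weight module. The algebra $\T$ preserves its weight spaces, so some standard identity holds for the action of $\T$ on $\widetilde{M'}$.

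Let $\Theta\in\T$ be a value of this standard polynomial, and write $\Theta=\sum_ax^a\Theta_a$ with $\Theta_a\in U(\Sn)$. For a vector $y$ of any $\Sn$-module,
$$\big(\Theta\,\iota(Yy)\big)(\gamma)=\sum_a\rho(x^a\gamma)\Theta_aYy,\qquad Y\in\Sn',\ \gamma\in\G .$$
So the elements $\sum_a\rho(x^a\gamma)\Theta_aY$ lie in $\Ann M'$, and hence in $\Ann M$. Thus $\Theta$ kills $\iota(\Sn'M)$. Since $\Theta$ commutes with $A_n$, it kills $\widetilde M$.
\end{proof}

The next lemma is essentially contained in \cite{BT}, and in \cite{JL} for $n=2$. We give a short proof in the form we need.

\begin{lemma}\label{fd}
Let $V$ be a finite-dimensional simple $\T$-module on which each function $r\mapsto T(\xi r,r)$, $\xi\in\Lambda$, is polynomial on $\Z^n\setminus\{0\}$. Then there are $\beta\in\C^n$ and an irreducible representation $\varrho:\sln\to\End V$ such that $T(u,r)$ acts as $\varrho(ru^T)-(u|\beta)$ for all $r\ne0$.
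\end{lemma}

\begin{proof}
Let $\tau(\xi,r)$ be the polynomial in question. Let $\tau_k$ be its homogeneous part of degree $k$ in $r$, let $\mt_k\subseteq\End V$ be the span of the values of $\tau_k$, and put $\mt=\sum_k\mt_k$. By \eqref{zeta} and \eqref{TT},
\begin{equation}\label{tau}
[\tau(\xi,r),\tau(\eta,s)]=\tau(\zeta,r+s)-(\xi r|s)\tau(\eta,s)+(\eta s|r)\tau(\xi,r),
\end{equation}
where $\zeta=(\xi r|s)\eta+(r(\xi r)^T)\cdot\eta$. This holds when $r$, $s$ and $r+s$ are nonzero, so it is an identity of polynomials.

\smallskip
\noindent{\bf Claim 1.} $\tau=\tau_1+\tau_2$, and $\tau_1$ takes scalar values.
\smallskip

Since $\zeta$ is homogeneous of degree $2$ in $(r,s)$, we have $[\mt_i,\mt_j]\subseteq\mt_{i+j-2}$. Modulo terms of degree at least $2$ in $r$, the right side of \eqref{tau} is $(\eta s|r)\tau_0(\xi)$. So $[\mt_0,\mt]=0$ and $[\mt_1,\mt]\subseteq\mt_0$. It follows that $\sum_{k\ne2}\mt_k$ is a nilpotent ideal of the Lie algebra $\mt$. As $\mt$ acts irreducibly on $V$, this ideal consists of scalars, by Lie's theorem.

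Now let $\xi\neq0$ and $g(r)=\operatorname{tr}\tau(\xi,r)$. For $u=\xi r$ and $v=\xi s$ we have $w=(\xi r|s)\xi(r+s)$. Taking traces in \eqref{TT} gives
$$(\xi r|s)\big(g(r+s)-g(r)-g(s)\big)=0 .$$
So the polynomial $g$ is additive, hence linear. Claim 1 follows.

\smallskip
\noindent{\bf Claim 2.} $\tau_1(\xi,r)=-(\xi r|\beta)$ and $\tau_2(\xi,r)=\varrho(r(\xi r)^T)$, for some $\beta\in\C^n$ and some linear map $\varrho:\sln\to\End V$.
\smallskip

View $\tau_k$ as a linear map on $\Lambda\ot S^k\C^n$. We must show that $\tau_1$ and $\tau_2$ vanish on the kernels of the $SL_n$-equivariant surjections
$$\Lambda\ot\C^n\to(\C^n)^*,\ \ \xi\ot r\mapsto\xi r,\qquad\Lambda\ot S^2\C^n\to\sln,\ \ \xi\ot r^2\mapsto r(\xi r)^T .$$
For $n=2$ these maps are bijective. For $n\ge3$, Pieri's rule shows that $\Lambda\ot S^k\C^n$ has exactly two simple summands, so each kernel is simple. The tensors $\xi\ot r^k$ with $0\ne r\in\Z^n$ and $\xi r=0$ lie in the kernel. Their span is nonzero and stable under the Zariski dense subgroup $SL_n(\mathbb Q)$, so it is the whole kernel. Finally, $\tau_k$ vanishes on these tensors, since $\tau(\xi,lr)=T(0,lr)=0$ for all integers $l\ne0$. Claim 2 follows.

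\smallskip
Substituting $T(u,r)=\varrho(ru^T)-(u|\beta)$ into \eqref{TT}, we obtain
$$[\varrho(ru^T),\varrho(sv^T)]=\varrho\big((u|s)rv^T-(v|r)su^T\big)=\varrho([ru^T,sv^T]).$$
Here the condition $r+s\neq0$ can be arranged by rescaling $s$. The matrices $ru^T$ span $\sln$, so $\varrho$ is a representation. It is irreducible because $V$ is simple.
\end{proof}

\begin{theorem}\label{embed}
Let $M$ be a simple $\Sn$-module of bounded type with $\Sn'M\ne0$. Then $M$ embeds in $N=\F(P,V)^\beta$, for some simple $\K_n$-module $P$, some finite-dimensional simple $\sln$-module $V$ and some $\beta\in\C^n$. Moreover, $N=\sum_{b\in B}x^{-b}M$ for a finite set $B\subset\Z^n$.
\end{theorem}

\begin{proof}
Since $\Sn'M=M$ and $M$ is simple, the nonzero $\A$-module $\widetilde M$ is generated by any nonzero vector of $\iota(M)$. So it has a simple quotient $N$. The map $M\to N$ is nonzero, hence injective, and $N=\sum_{b\in B}x^{-b}M$ by Lemma \ref{hull}(a).

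Let $R$ be the image of $\T$ in $\End N$. If $I$ is a nonzero ideal of $R$, then $IN$ is a nonzero $\A$-submodule, so $IN=N$. Hence $R$ is prime. The center of $R$ commutes with $\A$, which has countable dimension, so it equals $\C$ by Dixmier's version of Schur's lemma. By Lemma \ref{hull}(c), $R$ satisfies a polynomial identity.

Posner's theorem \cite[13.6.5]{MR} states that inverting the nonzero central elements of a prime PI ring gives a simple algebra of finite dimension over the fraction field of the center. Therefore $R\cong\End V$ with $\dim V<\infty$, and $N\cong P_0\ot V$ with $P_0=\Hom_R(V,N)$. The actions of $A_n$ and $\mh$ make $P_0$ a $\K_n$-module, which is simple because $N$ is.

By Lemmas \ref{hull}(b) and \ref{fd}, for $r\ne0$ the element $D(u,r)=x^r(\p_u+T(u,r))$ acts on $P_0\ot V$ as
$$x^r\big(\p_u-(u|\beta)\big)\ot1+x^r\ot\varrho(ru^T).$$
Let $P$ be the pullback of $P_0$ along the automorphism of $\K_n$ that fixes $A_n$ and sends $\p_u$ to $\p_u-(u|\beta)$. Then $N\cong\F(P,V)^\beta$.
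\end{proof}

\section{Simple $\Sn$-modules of bounded type}

We first extend the isomorphism criterion in Theorem \ref{known}(a). Here $V$ may be infinite-dimensional.

\begin{proposition}\label{iso}
Let $\beta$ run over $\C^n$, $P$ over the isomorphism classes of simple $\K_n$-modules, $V$ over those of simple nonminuscule $\sln$-modules, and $k$ over $1,\dots,n-1$. The simple $\Sn$-modules $\F(P,V)^\beta$ and $\M(P,k)^\beta$ are pairwise nonisomorphic.
\end{proposition}

\begin{proof}
Let $M$ and $M'$ be untwisted modules of this list, built from $P$ and $P'$. Each is a submodule of a tensor module. It suffices to study an isomorphism $M\cong(M')^\beta$.

\smallskip
\noindent{\bf Claim 1.} $\beta=0$.
\smallskip

Let $i\neq j$. By \eqref{act}, the function $l\mapsto L(\xi,a-le_i)D(e_j,le_i)$ acts on any tensor module as a polynomial in $l\in\Z$. Twisting by $\beta$ changes it only at $l=0$, where it adds $\beta_jL(\xi,a)$. So $\beta_jL(\xi,a)M'=0$ for all $\xi$ and $a$, and $\beta_j=0$.

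\smallskip
\noindent{\bf Claim 2.} $P\cong P'$.
\smallskip

We have $\widetilde M\cong\widetilde{M'}\neq0$ as $\A$-modules, and hence as $\K_n$-modules. So it is enough to show that every simple $\K_n$-subquotient of $\widetilde M$ is isomorphic to $P$.

Let $N$ be a tensor module built from $P$ that contains $M$. Let $\mathcal H_j\subseteq\Hom(\G,N)$ consist of the maps $x^re\mapsto x^rF(r,e)$ with $F$ a polynomial in $r$ of total degree at most $j$. The element $x^a$ sends $F(r,e)$ to $x^aF(r+a,e)$, and $\p_i$ sends it to $\p_iF(r,e)$. So the $\mathcal H_j$ are $\K_n$-submodules, and each $\mathcal H_j/\mathcal H_{j-1}$ is a direct sum of copies of $P$. By \eqref{act} we have $\widetilde M\subseteq\mathcal H_3$. Claim 2 follows.

\smallskip
For $i\ne j,l$, put $\Omega_i(j,l)=D(e_l,-e_i)D(e_j,e_i)-\p_l\p_j\in U(\Sn)$. It acts on any tensor module as
\begin{equation}\label{Om}
\p_l\ot E_{ij}-\p_j\ot E_{il}-1\ot E_{il}E_{ij}.
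\end{equation}
The last term vanishes on exterior powers. In particular, the $\Omega_i(j,j)$ kill every $\M(P,k)$.

Suppose that they kill $\F(P,V)$ with $V$ simple. Then $E_{ij}^2V=0$ for all $i\ne j$. By $\mathfrak{sl}_2$-theory, each $E_{ii}-E_{jj}$ is diagonalizable with eigenvalues in $\{0,\pm1\}$. By the PBW theorem $V$ is finite-dimensional. Its highest weight takes a value at most $1$ on $E_{11}-E_{nn}$, so $V$ is minuscule. Thus no module of the first family is isomorphic to one of the second. In view of Theorem \ref{known}(a), only the following claim remains.

\smallskip
\noindent{\bf Claim 3.} $\M(P,k')\not\cong\M(P,k)$ for $1\le k'<k\le n-1$.
\smallskip

Let $\Omega=\Omega_{k-1}(k,n)\cdots\Omega_2(3,n)\,\Omega_1(2,n)$. By \eqref{Om}, the factor $\Omega_i(i+1,n)$ replaces $e_{i+1}$ or $e_n$ by $e_i$ in a wedge monomial, and the later factors do not remove $e_i$. So every monomial in the image of $\Omega$ contains $e_1,\dots,e_{k-1}$. Hence $\Omega$ kills $\F(P,\ext{k'-1})$ and its subquotient $\M(P,k')$. On the other hand,
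$$\Omega\,d_{k-1}(p\ot e_2\wedge\dots\wedge e_k)=d_{k-1}(\p_n^{k-1}p\ot e_1\wedge\dots\wedge e_{k-1}).$$
The right side has $\p_n^kp$ as a coordinate, and this is nonzero for a suitable $p$. So $\Omega$ does not kill $\M(P,k)$.
\end{proof}

We can now state the classification.

\begin{theorem}\label{main}
Let $n\ge2$. A simple $\Sn$-module is of bounded type if and only if it is isomorphic to one of
\begin{itemize}
\item[(i)] $\C_\beta$;
\item[(ii)] $\F(P,V)^\beta$, with $V$ a finite-dimensional simple nonminuscule $\sln$-module;
\item[(iii)] $\M(P,k)^\beta$, with $1\le k\le n-1$.
\end{itemize}
Here $\beta\in\C^n$ and $P$ is a simple $\K_n$-module. The module determines its family, $\beta$, $k$, and the isomorphism classes of $P$ and $V$. Moreover:
\begin{itemize}
\item[(a)] The simple bounded weight $\Sn$-modules are the $\C_\beta$ and the modules {\rm(ii)}, {\rm(iii)} with $P=x^\alpha A_n$, $\alpha\in\C^n/\Z^n$.
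\item[(b)] The simple $\Sn$-modules that are finitely generated over $U(\mh)$ are the $\C_\beta$ and the modules {\rm(ii)}, {\rm(iii)} with $P$ finitely generated over $U(\mh)$.
\item[(c)] The simple $\Sn$-modules that are torsion-free of finite rank over $U(\mh)$ are the modules {\rm(ii)}, {\rm(iii)} with $P$ torsion-free of finite rank over $U(\mh)$.
\end{itemize}
\end{theorem}

\begin{proof}
The listed modules are simple by Theorem \ref{known}, and of bounded type by Lemma \ref{examples}(a). Those in (ii) and (iii) are infinite-dimensional, so uniqueness follows from Proposition \ref{iso}.

Conversely, let $M$ be simple of bounded type and not one of the $\C_\beta$. Embed $M$ in $N=\F(P,V)^\beta$ by Theorem \ref{embed}. If $V$ is not minuscule, then $M=N$ by Theorem \ref{known}(a). Otherwise $M\cong\M(P,k)^\beta$ for some $k$, by Lemma \ref{socle}.

The modules to be classified in (a)--(c) are of bounded type, by definition or by Lemma \ref{examples}(b). Let $M\subseteq N$ be one of them, other than $\C_\beta$. As a $U(\mh)$-module, $N$ is a finite direct sum of copies of $P$, shifted by $\beta$. It is also the finite sum of the subspaces $x^{-b}M$, $b\in B$, each of which is a shifted copy of $M$. So $P$ is a weight module, is finitely generated, or has finite nonzero rank, whenever $M$ has the same property.

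In case (a), a simple weight $\K_n$-module is generated by one weight vector, and so is isomorphic to some $x^\alpha A_n$. In case (c), the $U(\mh)$-torsion of $P$ is a proper $\K_n$-submodule, hence zero. Finally, each condition on $P$ in (a)--(c) gives the corresponding property for $\F(P,V)^\beta$, and therefore for its submodules.
\end{proof}

\end{document}
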